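\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}[1]{{\cal A}_{FB}^{#1}}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\adj}{\mathop{\rm adj}\nolimits}

\begin{document}

\title{\Large\bf The Exact Range of the Double Lepton Polarization
Forward--Backward Asymmetries in $B\to K^\ast\ell^+\ell^-$ Decay
in the SM4 and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines which values the nine doubly polarized
forward--backward asymmetries of $B\to K^\ast\ell^+\ell^-$ can take.
For the most general dimension--six Hamiltonian they lie in a
seven--dimensional convex region, which we give in closed form. The
region is independent of the form factors, the long distance effects,
the lepton mass and the $q^2$ bin, and no smaller region has this
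property. For vector and axial lepton couplings it shrinks to the convex
hull of two ellipsoids. In the Standard Model with four generations
(SM4), for given form factors and arbitrary long distance amplitudes, we
obtain a necessary and sufficient condition on the asymmetries, and the
best bounds that they and the rate can place on $|C_{10}|$. In the SM4
all asymmetries except $\A{LL}$ are bounded by $2m_\ell/\sqrt{q^2}$ and
are therefore small for muons. In the $\tau$ channel, $\A{NT}$ can
respond to the $t'$ quark more strongly than $\A{LL}$ does.
\end{abstract}

\noindent PACS numbers: 12.60.--i, 13.20.He, 13.88.+e

\section{Introduction}

The Standard Model (SM) has no flavor changing neutral currents at tree
level. Heavy particles in loops can therefore compete with the known
contributions to $b\to s\ell^+\ell^-$. A sequential fourth generation
(SM4) changes the Wilson coefficients of this transition through $t'$
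exchange and leaves the operator basis unchanged \cite{Buras}. The
minimal SM4, with one Higgs doublet, is excluded by Higgs data
\cite{Eberhardt}. It remains a convenient representative of the models
that change only $C_7$, $C_9$ and $C_{10}$, and our general results about
it use nothing else.

Forward--backward ($FB$) asymmetries with both lepton spins measured were
introduced for $b\to s\tau^+\tau^-$ by Bensalem, London, Sinha and Sinha
\cite{BLSS}, who also found the linear relations among them in the SM.
The nine asymmetries of $B\to K^\ast\ell^+\ell^-$ were calculated for the
general Hamiltonian in \cite{ABS} (see also \cite{CGS}). Bashiry and
Falahati \cite{BF} evaluated them in the SM4 on a grid of masses and
mixings, with one set of form factors and without long distance
contributions. They found $\A{LL}$ to be sensitive to the new parameters
and reported the other components as too small to be measured. Since
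then it has been argued that $\tau$ polarizations in this decay can be
reconstructed at a $Z$ factory \cite{Kamenik}. Large enhancements of
$b\to s\tau^+\tau^-$ \cite{Balta} and polarized leptons in the baryonic
modes \cite{DPSS} are under active study.

Evaluation at selected parameter values does not show how large the
asymmetries can be, which combinations of values are possible, or which
conclusions survive the poorly known charm loop \cite{KMPW}. Exact
inequalities are known for the unpolarized angular observables
\cite{DS,HM}. Positivity domains of spin observables are also a classical
subject \cite{Artru}, but positivity of the lepton spin density matrix
alone would allow each asymmetry considered here to reach $\pm1$. We know
of no earlier determination of their allowed region.

In this paper we find this region exactly in three settings:
\begin{itemize}
\item[\bf I.] arbitrary dimension--six operators and arbitrary hadronic
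matrix elements;
\item[\bf II.] vector and axial lepton currents and arbitrary hadronic
matrix elements;
\item[\bf III.] the SM4, with given form factors and arbitrary long
distance amplitudes.
\end{itemize}
In each case we prove that the asymmetries lie in the region and that
every point of it occurs. The helicity method we use is standard
\cite{JW,GHZ}. The new results are the three regions and the bounds that
follow from them.

Section 2 sets up the amplitudes. Section 3 contains the asymmetries and
the derivation of the three regions. Section 4 gives numerical
illustrations and our conclusions.

\section{Strategy}

Throughout we work at lowest order in QED and treat the $K^\ast$ as
stable. With $\lambda_f=V_{fb}V_{fs}^\ast$ and $m_s=0$, the SM4
Hamiltonian is
\begin{align}
{\cal H}_{eff}=\frac{G\alpha(\lambda_t+\lambda_{t'})}{2\sqrt2\,\pi}
\Big[&\,\bar s\gamma_\mu(1-\gamma_5)b\;
\bar\ell\gamma^\mu\big(C_9^{tot}+C_{10}^{tot}\gamma_5\big)\ell\nonumber\\
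&-2C_7^{tot}\frac{m_b}{q^2}\,\bar s\,i\sigma_{\mu\nu}q^\nu(1+\gamma_5)b\;
\bar\ell\gamma^\mu\ell\Big]~,
\end{align}
together with the four--quark and gluonic operators. Here
\begin{equation}\label{Ctot}
C_i^{tot}=C_i^{SM}+\xi\,\Delta C_i~,\qquad
\Delta C_i=C_i(m_{t'})-C_i(m_t)~,\qquad
\xi=\frac{\lambda_{t'}}{\lambda_t+\lambda_{t'}}~.
\end{equation}
Unitarity gives $\lambda_t+\lambda_{t'}\simeq-\lambda_c$, so that
$|\xi|\simeq r_{sb}/0.04$ with $r_{sb}=|\lambda_{t'}|$.

In settings II and III the matrix element has the form
\begin{equation}\label{M}
{\cal M}\propto H^V_\mu\,\bar u\gamma^\mu v
+H^A_\mu\,\bar u\gamma^\mu\gamma_5v~.
\end{equation}
We use the dilepton rest frame and let $\mathbf k$ be the unit vector
along the $K^\ast$ and $B$ momenta. The dilepton has angular momentum
$h=+,0,-$ along $\mathbf k$, opposite to the $K^\ast$ helicity. Let
$H_h^{V,A}$ be the corresponding spatial components, and $H_t^A$ the time
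component, which belongs to $h=0$. In the SM4,
\begin{equation}\label{H}
H^V_h=C_9^{tot}F_h+C_7^{tot}\tilde F_h+N_h~,\qquad
H^A_h=C_{10}^{tot}F_h~,\qquad H^A_t=C_{10}^{tot}F_t~.
\end{equation}
With $M=m_B+m_{K^\ast}$ and $\lambda=\lambda(m_B^2,m_{K^\ast}^2,q^2)$,
the real functions $F$ are the usual combinations of form factors,
\begin{gather}
F_\pm=MA_1\pm\frac{\sqrt\lambda\,V}{M}~,\qquad
F_t=\sqrt{\frac{\lambda}{q^2}}\,A_0~,\nonumber\\
F_0=\frac{(m_B^2-m_{K^\ast}^2-q^2)MA_1-\lambda A_2/M}
{2m_{K^\ast}\sqrt{q^2}}~.
\end{gather}
In the normalization of \cite{BF}, the $\tilde F_h$ follow from the $F_h$
on replacing $V/M$, $MA_1$ and $A_2/M$ by $4m_b/q^2$ times $T_1$,
$(m_B^2-m_{K^\ast}^2)T_2$ and $T_2+q^2T_3/(m_B^2-m_{K^\ast}^2)$,
respectively.

The complex functions $N_h(q^2)$ contain the charm loop and all other
nonlocal contributions. These reach the leptons through a photon and so
enter $H^V$ only. In setting III we make no assumption about them. In
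setting II all seven amplitudes in (\ref{M}) are arbitrary, which also
covers right--handed quark currents. In setting I we add scalar,
pseudoscalar and tensor lepton bilinears. The one fact needed there is
that a bilinear $\bar\ell\,\Gamma\ell$ creates a lepton pair with total
angular momentum $J=0$ or $J=1$.

\section{Polarized forward--backward asymmetries of leptons}

The polarization axes of $\ell^-$ are
\begin{equation}
\mathbf e_L=\frac{\mathbf p_-}{|\mathbf p_-|}~,\qquad
\mathbf e_N=\frac{\mathbf k\times\mathbf e_L}{|\mathbf k\times\mathbf e_L|}~,
\qquad \mathbf e_T=\mathbf e_N\times\mathbf e_L~.
\end{equation}
The same construction for $\ell^+$ gives
$(\mathbf w_L,\mathbf w_N,\mathbf w_T)=(-\mathbf e_L,-\mathbf e_N,\mathbf e_T)$.
With $z=\cos\theta=\mathbf k\cdot\mathbf e_L$, the asymmetries are
\begin{equation}\label{def}
\A{ij}=\Big(\frac{d\Gamma}{dq^2}\Big)^{-1}\int_{-1}^1dz\;{\rm sgn}\,z
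\sum_{a,b=\pm1}ab\,
\frac{d^2\Gamma(a\mathbf e_i,b\mathbf w_j)}{dq^2dz}~.
\end{equation}
The averaged asymmetries $\langle\A{ij}\rangle$ are their means over a
$q^2$ bin, weighted with the rate.

We quantize both spins along $\mathbf e_L$ and take
$(\mathbf e_T,\mathbf e_N,\mathbf e_L)$ as the axes of the Pauli matrices.
Since $J\le1$, the spin state for given $h$ is \cite{JW}
\begin{align}
\psi_h(z)={}&\sqrt{\tfrac32}\Big[b_+^h\,d_{h,1}|\!\ua\ua\rangle
+b_-^h\,d_{h,-1}|\!\da\da\rangle
+d_{h,0}\big(g_1^h|\!\ua\da\rangle+g_2^h|\!\da\ua\rangle\big)\Big]\nonumber\\
&+\frac{\delta_{h0}}{\sqrt2}\big(s_1|\!\ua\da\rangle+s_2|\!\da\ua\rangle\big)~.
\label{psi}
\end{align}
The spin--one Wigner functions are $d_{00}=z$,
$d_{0,\pm1}=\pm\sin\theta/\sqrt2$ and, for $h=\pm1$,
$d_{h,\pm1}=(1\pm hz)/2$, $d_{h,0}=-h\sin\theta/\sqrt2$. Different values
of $h$ add incoherently. We normalize the fourteen amplitudes so that the
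weights
\begin{equation}
P_h=\int_{-1}^1dz\,\|\psi_h\|^2=|b^h|^2+|g^h|^2+\delta_{h0}|s|^2
\end{equation}
add up to one, where $|b^h|^2=|b^h_+|^2+|b^h_-|^2$ and likewise for $g$
and $s$. Then $P_0=f_L$ is the longitudinal fraction of the $K^\ast$.

Equation (\ref{def}) becomes
$\A{ij}={\rm Tr}[D\,(\boldsymbol\sigma\cdot\mathbf e_i)\otimes
(\boldsymbol\sigma\cdot\mathbf w_j)]$ with
$D=\sum_h\int dz\,{\rm sgn}\,z\;\psi_h\psi_h^\dagger$. The only integrals
needed are $\int|z|dz=1$ and $\int|z|\sin\theta\,dz=2/3$. Let $j,k=1,2$
label $\ua\da$ and $\da\ua$, and put $c_0=1$, $c_\pm=-1/2$. Then
\begin{align}
D_{\ua\ua,\ua\ua}&=\tfrac34\sum_hh|b_+^h|^2~, &
D_{\da\da,\da\da}&=-\tfrac34\sum_hh|b_-^h|^2~,\nonumber\\
D_{\ua\ua,j}&=\tfrac1{\sqrt2}\sum_hc_hb_+^hg_j^{h\ast}~, &
D_{\da\da,j}&=-\tfrac1{\sqrt2}\sum_hc_hb_-^hg_j^{h\ast}~,\nonumber\\
D_{jk}&=\tfrac{\sqrt3}2\big(g_j^0s_k^\ast+s_jg_k^{0\ast}\big)~, &
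D_{\ua\ua,\da\da}&=0~.
\end{align}
The last equation implies
\begin{equation}\label{lin}
\A{NN}=-\A{TT}~,\qquad \A{TN}=\A{NT}~.
\end{equation}
Using $\sigma_T+i\sigma_N=2|\!\ua\rangle\langle\da\!|$, the other seven
asymmetries are
\begin{align}
\A{LL}&=\sqrt3\,\re\big(g_1^0s_1^\ast+g_2^0s_2^\ast\big)
-\tfrac34\sum_hh\big(|b_+^h|^2-|b_-^h|^2\big)~,\nonumber\\
\A{TL}+i\A{NL}&=-\sqrt2\sum_hc_h\big(g_2^hb_+^{h\ast}+g_1^{h\ast}b_-^h\big)~,
\nonumber\\
\A{LT}+i\A{LN}&=\sqrt2\sum_hc_h\big(g_2^hb_-^{h\ast}+g_1^{h\ast}b_+^h\big)~,
\nonumber\\
\A{TT}+i\A{NT}&=\sqrt3\,\big(g_2^0s_1^\ast+g_1^{0\ast}s_2\big)~.
\label{gen}
\end{align}
The unpolarized asymmetry ${\cal A}_{FB}={\rm Tr}\,D$ equals $\A{LL}$ with
the sign of its second term reversed.

To connect the amplitudes with the operators, let
$\kappa=2m_\ell/\sqrt{q^2}$ and $\beta=\sqrt{1-\kappa^2}$, with
$0<\kappa<1$. Inserting Dirac spinors, each bilinear is $\sqrt{q^2}$ times
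the following matrix between two--component spinors:
\begin{align}
\bar u\gamma^0v&\to0~, &
\bar u\boldsymbol\gamma v&\to\boldsymbol\sigma_\perp+\kappa\,\mathbf e_L\sigma_L~,
\nonumber\\
\bar u\gamma^0\gamma_5v&\to\kappa~, &
\bar u\boldsymbol\gamma\gamma_5v&\to-i\beta\,\mathbf e_L\times\boldsymbol\sigma~,
\nonumber\\
\bar uv&\to-\beta\sigma_L~, &
\bar u\sigma^{0i}v&\to i(\kappa\,\boldsymbol\sigma_\perp+\mathbf e_L\sigma_L)^i~,
\nonumber\\
\bar u\gamma_5v&\to1~, &
\bar u\sigma^{0i}\gamma_5v&\to-i\beta\,e_L^i~.
\label{bil}
\end{align}
Here $\boldsymbol\sigma_\perp$ is the part of $\boldsymbol\sigma$
orthogonal to $\mathbf e_L$. Up to a common factor, a matrix $\Sigma$ in
this list produces the spin state
$(\Sigma\otimes1)(|\!\ua\da\rangle-|\!\da\ua\rangle)/\sqrt2$.

\subsection*{I. Arbitrary operators}

We combine the seven asymmetries into
\begin{align}
\alpha_1&=\sqrt2\,\big(\A{TL}+i\A{NL}\big)~, &
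\alpha_2&=\sqrt2\,\big(\A{LT}+i\A{LN}\big)~,\nonumber\\
\eta&=\tfrac2{\sqrt3}\big(\A{TT}+i\A{NT}\big)~, &
\rho&=\tfrac2{\sqrt3}\,\A{LL}~,
\end{align}
and write $\omega=1-|\eta|^2$.

\medskip\noindent{\bf Result I.} {\it Nine real numbers are the
asymmetries of some set of amplitudes (\ref{psi}) if and only if they obey
(\ref{lin}), $|\rho|\le1$, $|\alpha_1|^2\le\omega$,
$|\alpha_2|^2\le\omega$ and}
\begin{equation}\label{main}
\boxed{\;\big|\,\omega\rho+\re(\alpha_1\alpha_2\eta^\ast)\big|\le
\sqrt{(\omega-|\alpha_1|^2)(\omega-|\alpha_2|^2)}\;}
\end{equation}
{\it The region is convex, and the amplitudes with $h=0$ alone fill it.}
\medskip

For the proof, consider the matrix
\begin{equation}
Z=\begin{pmatrix}\alpha_1&\rho+i\rho'\\ \eta&\alpha_2\end{pmatrix}~,
\end{equation}
where $\rho'$ is an auxiliary real number. Let $\|Z\|$ be its largest
singular value. We first show that the asymmetries can occur if and only
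if $\|Z\|\le1$ for some $\rho'$, and then eliminate $\rho'$.

{\it (a) The contribution of $h=0$.} By (\ref{gen}) we can write
$Z=Z_0+Z_++Z_-$. Choose $\rho'=2\im(g_2^0s_2^\ast+g_1^{0\ast}s_1)$ and
include it in $Z_0$. Dropping the label $h=0$ on the amplitudes,
comparison of the four entries gives
\begin{equation}\label{Z0}
Z_0=2\big[g_2\,Q-g_1^\ast(\adj Q)^\dagger\big]~,\qquad
Q=\begin{pmatrix}-b_+^\ast&s_2^\ast\\ s_1^\ast&b_-^\ast\end{pmatrix}~,
\end{equation}
where $\adj Q$ is the adjugate matrix. Write
$Q=R_1\,{\rm diag}(y_1,y_2)R_2$ with $R_{1,2}$ unitary and $y_{1,2}\ge0$.
Then $y_1^2+y_2^2=|b|^2+|s|^2$. Since $\adj R=(\det R)R^\dagger$ for
unitary $R$,
\[
(\adj Q)^\dagger=(\det R_1R_2)^\ast\,R_1\,{\rm diag}(y_2,y_1)R_2~.
\]
The two terms of (\ref{Z0}) are thus diagonalized by the same pair of
matrices. With $g'=-(g_1\det R_1R_2)^\ast$,
\begin{equation}\label{svd}
Z_0=2R_1\,{\rm diag}\big(g_2y_1+g'y_2,\;g_2y_2+g'y_1\big)R_2~.
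\end{equation}
The Cauchy--Schwarz inequality now gives
$\|Z_0\|\le2|g|\sqrt{|b|^2+|s|^2}\le P_0$.

{\it (b) The contribution of $h=\pm$.} Here (\ref{gen}) gives $\eta=0$,
$|\alpha_{1,2}|\le|g||b|$ and $|\rho|\le\frac{\sqrt3}2|b|^2$. Therefore
\[
\|Z_h\|^2\le{\rm Tr}\,Z_h^\dagger Z_h\le2|g|^2|b|^2+\tfrac34|b|^4\le P_h^2~.
\]
Adding the three contributions, $\|Z\|\le P_0+P_++P_-=1$.

{\it (c) Every such matrix occurs.} Let
$Z=R_1\,{\rm diag}(\zeta_1,\zeta_2)R_2$ with $1\ge\zeta_1\ge\zeta_2\ge0$
and $\zeta_1>0$. Set the amplitudes with $h=\pm$ to zero and define
\[
y_{1,2}=\frac{\sqrt{\zeta_1+\zeta_2}\pm\sqrt{\zeta_1-\zeta_2}}{2\sqrt2}~,
\]
so that $2(y_1^2+y_2^2)=\zeta_1$ and $4y_1y_2=\zeta_2$. For $t>0$ take
$Q=t\,R_1\,{\rm diag}(y_1,y_2)R_2$, $g_2=y_1/t$ and $g'=y_2/t$. Then
(\ref{svd}) reproduces $Z$. The weight is $P_0=\zeta_1(t^2+t^{-2})/2$,
which equals one for a suitable $t$. The case $Z=0$ is obtained with $g=0$.

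{\it (d) Elimination of $\rho'$.} This is the scalar case of Parrott's
completion problem \cite{Parrott}, and it can be done directly. We have
$\det(1-ZZ^\dagger)=1-{\rm Tr}\,ZZ^\dagger+|\det Z|^2$. Completing the
square gives
\begin{equation}\label{det}
\omega\det(1-ZZ^\dagger)=(\omega-|\alpha_1|^2)(\omega-|\alpha_2|^2)
-\big|\omega(\rho+i\rho')+\alpha_1\alpha_2\eta^\ast\big|^2~.
\end{equation}
If $\|Z\|\le1$, every row and column has norm at most one, which gives
the three simple inequalities of Result I. The determinant is also
nonnegative, which gives (\ref{main}).

Conversely, assume these four inequalities. If $\omega=0$, then
$\alpha_1=\alpha_2=0$ and $\rho'=0$ gives $\|Z\|=1$. If $\omega>0$, choose
$\rho'=-\im(\alpha_1\alpha_2\eta^\ast)/\omega$. By (\ref{det}) the
Hermitian matrix $1-ZZ^\dagger$ has nonnegative determinant. Its lower
diagonal entry is $\omega-|\alpha_2|^2$, and if this is positive the
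matrix is positive semidefinite. If it vanishes, then
$\rho+i\rho'=-\alpha_1\alpha_2\eta^\ast/\omega$ and the upper diagonal
entry is $1-|\alpha_1|^2/\omega\ge0$, with the same conclusion.

The region is a linear projection of the ball $\|Z\|\le1$ and is therefore
convex. This completes the proof.

\medskip
By convexity, the conditions also hold for the averaged asymmetries in any
bin. They hold as well for $B\to K\ell^+\ell^-$,
$\Lambda_b\to\Lambda\ell^+\ell^-$ and $B\to X_s\ell^+\ell^-$, with
$\mathbf k$ along the hadronic recoil. Indeed, integration over the lepton
azimuth about $\mathbf k$ removes the interference between different $h$,
and the sum over hadronic states leaves a mixture of terms (\ref{psi}).

The amplitudes used in step (c) can be produced by local operators.
Consider the six structures in (\ref{bil}) given by $\bar uv$,
$\bar u\gamma_5v$ and the $\mathbf k$ components of the four entries in the
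right column. They are linearly independent because $\beta\ne0$, so they
span the six amplitudes with $h=0$. Each has its own Wilson coefficient.
Hence, at any $q^2$ where the vector, scalar and tensor form factors for
$h=0$ are nonzero, varying the complex coefficients fills the whole
region. This is so for a longitudinal $K^\ast$, and for
$B\to K\ell^+\ell^-$, whatever the values of these form factors. For the
sum over $K^\ast$ polarizations, an improvement of Result I requires
information on the transverse amplitudes.

\subsection*{II. Vector and axial couplings}

Insert (\ref{bil}) in (\ref{M}), and use
$i\,\mathbf e_L\times\boldsymbol\epsilon_\mu=\mu\,\boldsymbol\epsilon_\mu$
for the spherical unit vectors about $\mathbf e_L$. This gives
\begin{equation}\label{VA}
b^h_\pm=\sqrt{\frac2{3\Delta}}\,\big(H^V_h\pm\beta H^A_h\big)~,\quad
g^h_1=g^h_2=\frac{\kappa H^V_h}{\sqrt{3\Delta}}~,\quad
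s_2=-s_1=\frac{\kappa H^A_t}{\sqrt\Delta}~.
\end{equation}
The rate $d\Gamma/dq^2$ is a known factor times
\begin{equation}
\Delta=\tfrac23(2+\kappa^2)\sum_h|H^V_h|^2+\tfrac43\beta^2\sum_h|H^A_h|^2
+2\kappa^2|H^A_t|^2~.
\end{equation}
We introduce $\tan\chi=\kappa/\sqrt2$ and the unit vector with components
\begin{equation}
v_h=\sqrt{\frac{4+2\kappa^2}{3\Delta}}\,H^V_h~,\qquad
a_h=\frac{2\beta}{\sqrt{3\Delta}}\,H^A_h~,\qquad
a_t=\sqrt{\frac2\Delta}\,\kappa H^A_t~.
\end{equation}
Equations (\ref{gen}) then give $\A{TT}=\A{NN}=0$ and
\begin{align}
\A{LL}=-{\cal A}_{FB}&=-\tfrac34\cos\chi\;X~, &
X&=2\re(v_+a_+^\ast-v_-a_-^\ast)~,\nonumber\\
\A{LT}=-\A{TL}&=\tfrac1{\sqrt2}\sin\chi\cos\chi\;Y~, &
Y&=2|v_0|^2-|v_+|^2-|v_-|^2~,\nonumber\\
\A{LN}=\A{NL}&=-\tfrac1{\sqrt2}\sin\chi\;U~, &
U&=\im(2v_0a_0^\ast-v_+a_+^\ast-v_-a_-^\ast)~,\nonumber\\
\A{NT}=\A{TN}&=-\tfrac{\sqrt3}2\sin\chi\;W~, &
W&=2\im(v_0a_t^\ast)~.
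\label{four}
\end{align}
As a check, the quark level values $F_+^2=2q^2/m_b^2$, $F_-=0$ and
$F_0=F_t=1$ reproduce the $C_9$ and $C_{10}$ terms of the inclusive
asymmetries in \cite{BLSS}, up to overall signs.\footnote{With the axes
defined above, our overall sign of $\A{LT}$ and $\A{TL}$ is opposite to
that printed in \cite{BF}. The expressions given there for $\A{NT}$ and
$\A{TN}$ differ in the sign of one term, which (\ref{lin}) does not
allow.}

\medskip\noindent{\bf Result II.} {\it Define the solid ellipsoids
\begin{align}
E_T:&\quad X^2+(2Y+1)^2+4U^2\le1~,\quad W=0~,\nonumber\\
E_L:&\quad (Y-1)^2+U^2+W^2\le1~,\quad X=0~.
\end{align}
At given $q^2$ and $f_L$, the point $(X,Y,U,W)$ fills exactly the set
$(1-f_L)E_T+f_LE_L$. If $f_L$ is not fixed, it fills exactly the convex
hull of $E_T$ and $E_L$.}
\medskip

The transverse and longitudinal amplitudes are independent and contribute
additively to (\ref{four}), with weights $1-f_L$ and $f_L$. It is
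therefore enough to treat each group with unit weight.

For the transverse group put $p_T=|v_+|^2+|v_-|^2=-Y$. Since
$X-2iU=2(v_+a_+^\ast-v_-^\ast a_-)$, we have $X^2+4U^2\le4p_T(1-p_T)$,
which is $E_T$. To reach a given point of $E_T$, take $a_-=0$ and
$a_+=\sqrt{1-p_T}$. Fix $v_+$ from $2a_+v_+=X-2iU$, and put the remainder
of $p_T$ in $v_-$.

For the longitudinal group put $p_L=|v_0|^2=Y/2$. Then
$U^2+W^2\le4p_L(1-p_L)$, which is $E_L$. To reach a given point of $E_L$,
take $(a_0,a_t)$ real, parallel to $(U,W)$ and of length $\sqrt{1-p_L}$.
The phase of $v_0$ then adjusts the length of $(U,W)$. This proves
Result II.

In particular $|\A{LL}|\le\frac34(1-f_L)\cos\chi$. For massless leptons
this reduces to the known bound on ${\cal A}_{FB}$ (see \cite{DS}).

\subsection*{III. The SM4 with arbitrary long distance amplitudes}

By (\ref{H}), all axial amplitudes have the phase of $C_{10}^{tot}$, which
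we remove from ${\cal M}$. Then $(a_+,a_-,a_0,a_t)=\sqrt u\;n$, where $u$
is the fraction of the rate due to the axial lepton current. The real unit
vector
\begin{equation}
n=(n_+,n_-,n_0,n_t)\propto
\big(\beta F_+,\;\beta F_-,\;\beta F_0,\;\sqrt{3/2}\,\kappa F_t\big)
\end{equation}
depends only on ratios of form factors. We assume that $n_t$ and
$n_T=(n_+^2+n_-^2)^{1/2}$ are nonzero, and define
\begin{gather}
U'=U-\frac{n_0}{n_t}W~,\nonumber\\
R_T^2=(2-Y)^2-\frac{6(X^2+4U'^2)}{n_T^2}~,\qquad
R_L^2=(1+Y)^2-\frac{3W^2}{n_t^2}~.
\end{gather}

\medskip\noindent{\bf Result III.} {\it A point $(X,Y,U,W)$ occurs for
some $C_{10}^{tot}$ and some $N_h$ if and only if $-1\le Y\le2$, the roots
$R_T,R_L\ge0$ are real, and
\begin{equation}\label{sm4}
R_T+2R_L\ge3|Y|~.
\end{equation}
The values of $u$ compatible with such a point are exactly those with}
\begin{equation}\label{u}
|4u-2+Y|\le R_T~,\qquad |2u-1-Y|\le R_L~.
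\end{equation}

Since the $N_h$ are free, so are the $v_h$, apart from the normalization
$p_T+p_L=1-u$. Together with $Y=2p_L-p_T$, this gives
\[
p_T=\tfrac13(2-Y-2u)~,\qquad p_L=\tfrac13(1+Y-u)~,
\]
and $-1\le Y\le2$. The other three observables are linear in $v_h$:
\begin{gather*}
X=2\sqrt u\,(n_+\re v_+-n_-\re v_-)~,\qquad W=2\sqrt u\;n_t\im v_0~,\\
U'=-\sqrt u\,(n_+\im v_++n_-\im v_-)~.
\end{gather*}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
X^2+4U'^2\le4u\,n_T^2\,p_T~,\qquad W^2\le4u\,n_t^2\,p_L~.
\end{equation}
Substituting $p_T$ and $p_L$ and completing the squares in $u$ turns
(\ref{cs}) into (\ref{u}). These are two intervals whose centers differ by
$3|Y|/4$ and whose half--widths are $R_T/4$ and $R_L/2$. They overlap
exactly when (\ref{sm4}) holds.

Conversely, let $-1\le Y\le2$ and let $u$ obey (\ref{u}). The two
intervals lie in $[0,1-Y/2]$ and $[0,1+Y]$, so $u$, $p_T$ and $p_L$ are
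nonnegative. If $u=0$, then (\ref{cs}) forces $X=U=W=0$, and any $v_h$
with the given $p_T$ and $p_L$ will do. If $u>0$, choose $\re(v_+,v_-)$
along $(n_+,-n_-)$, $\im(v_+,v_-)$ along $(n_+,n_-)$, and $\im v_0$, so as
to reproduce $X$, $U'$ and $W$. By (\ref{cs}) this uses at most $p_T$ and
$p_L$. Put the remainders in the component of $\re(v_+,v_-)$ along
$(n_-,n_+)$ and in $\re v_0$, which changes none of the three
observables. This proves Result III.

\medskip
The rate fixes $\Delta$, and
\begin{equation}\label{C10}
|C_{10}^{SM}+\xi\Delta C_{10}|^2=
\frac{u\,\Delta}{\frac43\beta^2\sum_hF_h^2+2\kappa^2F_t^2}~.
\end{equation}
For each $m_{t'}\ne m_t$, Eqs.~(\ref{u}) and (\ref{C10}) confine $\xi$ to
an annulus. By the converse just proved, every point of the annulus
reproduces the same rate and the same nine asymmetries for suitable
$N_h$. These data therefore allow no stronger constraint.

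The three asymmetries that are linear in $v_h$ also have an exact range
after averaging over a bin. Include the square root of the phase space
factor in $v_h(q^2)$ and $n(q^2)$, and normalize over the bin, so that
$\int dq^2\,n^2=1$ and $\int dq^2\sum_h|v_h|^2=1-u$. By (\ref{four}), each
entry of
${\bf A}=(\langle\A{LL}\rangle,\langle\A{LN}\rangle,\langle\A{NT}\rangle)$
is $2\sqrt u$ times the real scalar product of $v$ with a known function.
The symmetric Gram matrix $K$ of these three functions has
$K_{12}=K_{13}=0$ and
\begin{align}
K_{11}&=\tfrac9{16}\int dq^2\,n_T^2\cos^2\chi~, &
K_{22}&=\tfrac18\int dq^2\,(4n_0^2+n_T^2)\sin^2\chi~,\nonumber\\
K_{33}&=\tfrac34\int dq^2\,n_t^2\sin^2\chi~, &
K_{23}&=\sqrt{\tfrac38}\int dq^2\,n_0n_t\sin^2\chi~.
\end{align}
The squared norm of the projection of $v$ on their span is
${\bf A}^TK^{-1}{\bf A}/(4u)$. Any remaining norm can be placed in
$\re v_0$, which does not affect ${\bf A}$. Hence ${\bf A}$ fills exactly
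the ellipsoid
\begin{equation}
{\bf A}^TK^{-1}{\bf A}\le4u(1-u)~,
\end{equation}
and the right side becomes $1$ if $u$ is not fixed.

\section{Numerical analysis}

Table 1 lists the sharp bounds on the individual asymmetries. They are the
projections of the three regions. In the last column, the bounds on
$\A{LL}$, $\A{LN}$ and $\A{NT}$ follow from (\ref{four}) by the
Cauchy--Schwarz inequality with $4u(1-u)\le1$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\[
\begin{array}{|c|c|c|c|}\hline
&\mbox{I}&\mbox{II}&\mbox{III}\\ \hline
|\A{LL}|&\sqrt3/2&\frac34\cos\chi&\frac34\,n_T\cos\chi\\
\A{LT}&[-1,1]/\sqrt2&[-1,2]\,\kappa/(2+\kappa^2)&[-1,2]\,\kappa/(2+\kappa^2)\\
|\A{LN}|&1/\sqrt2&\frac1{\sqrt2}\sin\chi&
\frac1{\sqrt2}\,(n_0^2+\frac14n_T^2)^{1/2}\sin\chi\\
|\A{NT}|&\sqrt3/2&\frac{\sqrt3}2\sin\chi&\frac{\sqrt3}2\,|n_t|\sin\chi\\
|\A{TT}|&\sqrt3/2&0&0\\ \hline
\end{array}
\]
\caption{Largest values, or ranges, of the asymmetries in the three
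settings.}
\end{table}

The numbers below come from direct substitution in the closed formulas.
For comparison with \cite{BF} we use its form factor fit and its values
$m_B=5.26$, $m_{K^\ast}=0.892$, $m_b=4.8$, $m_\tau=1.77$ and
$m_\mu=0.106$ GeV. At $q^2=16~{\rm GeV}^2$ these give, in GeV,
\begin{gather*}
(F_+,F_-,F_0,F_t)=(5.229,\,1.094,\,3.765,\,2.634)~,\\
(\tilde F_+,\tilde F_-,\tilde F_0)=(12.40,\,7.11,\,9.43)~.
\end{gather*}
For the $\tau$ channel, $(n_T,n_0,n_t)=(0.596,\,0.420,\,0.684)$. The
resulting bounds are shown in Table 2.

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\[
\begin{array}{|c|c|c|c|c|}\hline
&|\A{LL}|&\A{LT}&|\A{LN}|&|\A{NT}|\\ \hline
\mu,\ \mbox{II}&0.749&[-0.026,\,0.053]&0.026&0.032\\
\mu,\ \mbox{III}&0.612&[-0.026,\,0.053]&0.019&0.001\\ \hline
\tau,\ \mbox{II}&0.636&[-0.318,\,0.636]&0.375&0.459\\
\tau,\ \mbox{III}&0.379&[-0.318,\,0.636]&0.193&0.314\\ \hline
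\end{array}
\]
\caption{The bounds at $q^2=16~{\rm GeV}^2$. They hold for every $t'$
mass, every mixing and every long distance amplitude.}
\end{table}

\begin{itemize}
\item The relation $\A{LL}=-{\cal A}_{FB}$, noted for the inclusive SM
decay in \cite{BLSS}, holds throughout setting II. The fourth generation
effects on $\A{LL}$ studied in \cite{BF} therefore require no spin
measurement. The additional information lies in $\A{LT}$, $\A{LN}$ and
$\A{NT}$.

\item Since $\sin\chi\le\kappa/\sqrt2$, setting II implies
\[
|\A{LT}|\le\kappa~,\qquad |\A{LN}|\le\kappa/2~,\qquad
|\A{NT}|\le\sqrt{3/8}\;\kappa~.
\]
For muons, this proves for all parameters and all hadronic inputs the
smallness that \cite{BF} observed on a grid. Within our approximations, a
value above these bounds requires scalar or tensor lepton couplings and
cannot come from any number of additional generations.

\item For the $\tau$ channel the other components need not be small, even
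without resonances. Take $C_7^{SM}=-0.313$ and $C_{10}^{SM}=-4.669$, and
keep only the perturbative quark loops, with $m_c=1.4$ GeV. At
$q^2=16~{\rm GeV}^2$ these change $C_9^{SM}=4.344$ into $4.67+0.49i$. For
$m_{t'}=300$ GeV, $m_t=175$ GeV and $\sin^2\theta_W=0.23$, the loop
functions of \cite{BM} give
$(\Delta C_7,\Delta C_9,\Delta C_{10})\simeq(-0.04,\,0.93,\,-6.2)$.
Equation (\ref{four}) then yields
\[
\begin{array}{c|ccc}
\xi&0&-0.5i&+0.5i\\ \hline
\A{LL}&0.26&0.23&0.26\\
\A{NT}&0.02&0.10&-0.06
\end{array}
\]
The last two columns correspond to $r_{sb}=0.02$ and a phase of
$\pm90^\circ$. We choose this point because it is a benchmark of
\cite{BF}, not as a fit to present data. The $t'$ quark shifts $\A{NT}$ by
$0.08$ and $\A{LL}$ by at most $0.03$, so $\A{NT}$ is the more sensitive
of the two here.

\item The asymmetries depend only on ratios of amplitudes. With suitable
$N_h$, three generations therefore give every point of region III that is
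compatible with $u>0$. This is the whole region except the two points
$X=U=W=0$ with $Y=-1$ or $Y=2$. A sign or size of the asymmetries can thus
signal a fourth generation only if the $N_h$ are constrained.

The bound on $|C_{10}^{tot}|$ needs no such input. If the $\tau$
asymmetries and the rate were found at their $\xi=0$ values above,
(\ref{u}) would give $0.24\le u\le0.76$, the true value being $0.29$. By
(\ref{C10}), and for exactly known form factors, this means
$0.91\le|C_{10}^{tot}/C_{10}^{SM}|\le1.61$.
\end{itemize}

In summary, we have found the exact ranges of the doubly polarized $FB$
asymmetries for arbitrary dimension--six operators, for vector and axial
lepton couplings, and for the SM4 with given form factors. The three
regions are nested, and each provides a test that is free of long distance
uncertainties. For exact form factors, a point in region II but outside
region III requires operators absent from the SM4. A point in region I but
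outside region II requires scalar or tensor lepton couplings. A point
outside region I requires lepton pairs with $J\ge2$, such as higher order
QED corrections or operators with derivatives can produce.

\end{document}
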